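\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathscr D}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\Sch}{{\mathscr S}}
\newcommand{\II}{{\mathbf 1}}
\newcommand{\id}{{\rm id}}
\newcommand{\tDiff}{\widetilde{\rm Diff}_+(S^1)}
\newcommand{\per}{\int_{-\pi}^{\pi}}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\Large\bf A short proof of the sharp Quantum Energy Inequality\\[3pt]
in two-dimensional conformal field theory}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Fewster and Hollands determined the greatest lower bound on a nonnegative
Schwartz-class average of the stress-energy density in a unitary, positive
energy conformal field theory in two dimensions. We give a short proof of
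their full theorem, directly from their axioms. Up to an explicit constant,
the averaged density is the difference of two positive operators: a small
multiple of a unitary conjugate of the conformal Hamiltonian, and a small
multiple of the conformal Hamiltonian itself. Discarding the first gives the
inequality, and discarding the second shows that it is sharp. Only one limit
is taken, the weight is never cut off, and no vacuum vector is needed.}

\section{Introduction}

The energy density of a quantum field cannot be nonnegative at every point in
every state. Its weighted averages may nevertheless have lower bounds
independent of the state, known as quantum energy inequalities (QEIs);
see~\cite{Lectures} for a review. Few of these bounds are known to be optimal.
Flanagan~\cite{Flan} found the optimal bound for the massless scalar field in
two dimensions, and Fewster and Hollands~\cite[Thm.~4.1]{FH} extended it to
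unitary, positive energy conformal field theories (CFTs) with a stress-energy
tensor. For a chiral component $T$ of central charge $c$ and a nonnegative
Schwartz function $G$, their result is
\begin{equation}
\inf_\psi \int G(v)\langle T(v)\rangle_\psi\,dv
=-\frac{c}{12\pi}\int\left(\frac{d}{dv}\sqrt{G(v)}\right)^2dv\,.
\label{eq:intro}
\end{equation}

The proof in~\cite{FH}, also outlined in~\cite[Sect.~4]{Lectures}, compares
the average with the generator $P$ of translations. It begins with compactly
supported $G$, to which it adds a constant and a compensating bump that is
later sent to infinity. Schwartz functions are reached by approximating
$\sqrt G$ in a Sobolev space, and sharpness takes a separate argument with
three successive limits. Two later derivations of the lower bound use
entropy. Blanco, Casini, Leston and Rosso~\cite{BCLR} start from monotonicity
of relative entropy, for weights arising from suitable diffeomorphisms of the
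line. Fliss and Rolph~\cite{FR} complete a square in the conformally improved
quantum null energy condition. Their calculation is very short, but its input
is a stronger inequality than the one deduced. For sharpness, both papers
rely on the conformally transformed vacua of Flanagan's argument, whose
rigorous construction is the delicate part of~\cite{FH}.

In this paper the comparison is made with the generator $H$ of rotations
instead. The lower bound and its sharpness then follow together from a single
identity, Eq.~\eqref{eq:key} below, for all Schwartz weights at once. We
derive that identity from the axioms and use none of the lemmas of~\cite{FH}.

The ingredients have several precedents. Fewster and Hollands remark, without
pursuing it, that positivity of $H$ could be used to obtain QEIs on the
circle~\cite[Remark~3 after Thm.~4.1]{FH}. Weiner~\cite[remark after
Prop.~3.2]{Weiner} observes that a strictly positive weight on the circle
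gives a semibounded operator, being conjugate to a constant weight. He
identifies the passage to weights with zeros as the real difficulty and
refers to~\cite{FH} for it. The cone of strictly positive weights is studied
systematically by Neeb~\cite[Sect.~8]{Neeb}. The conjugation formula, our
Lemma~\ref{lem:positive}, appears with its constant in Schwarzian form in the
work of Gaw\c{e}dzki, Langmann and Moosavi~\cite[Sect.~3.2]{GLM}. Closest to
our argument, Carpi, Tanimoto and Weiner~\cite[Prop.~3.2]{CTW} add small
constants to a nonnegative weight and conjugate to $H$ in order to prove local
energy bounds. They note that the bottom of the spectrum does not depend on
the lowest weight of the representation, but take semiboundedness itself
from~\cite{FH}. Our contribution is to show that this procedure, with the
constant computed explicitly, proves the whole of Eq.~\eqref{eq:intro}. We
have not seen this done elsewhere.

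Section~\ref{sect:idea} explains why rotations are easier to use than
translations. The assumptions are stated in Sect.~\ref{sect:axiomatic}, and
Sect.~\ref{sect:QEIs} contains the theorem, its proof and some applications
of the method.

\section{Translations and rotations of the compactified light-ray}
\label{sect:idea}

This section is motivation only. Flanagan's idea is to pass to a coordinate
$V$ with $V'=1/G$, so that the vector field $G\,\partial_v$ becomes
$\partial_V$ and $\int GT\,dv$ becomes $P$ plus a constant. However, the
axioms implement only those changes of coordinate which are smooth on the
circle obtained by writing $v=\tan\frac12\theta$. There
$\partial_v=(1+\cos\theta)\partial_\theta$ has a double zero at $\theta=\pi$,
whereas $G\,\partial_v$ vanishes to infinite order, so the two fields are
never conjugate. Replacing $G$ by $G+\epsilon$ repairs the order of the zero,
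but an integral obstruction remains. The compensating bump in~\cite{FH}
serves to cancel it.

For rotations there is no obstruction: every strictly positive vector field
on the circle is conjugate to a multiple of $\partial_\theta$. We therefore
add $\epsilon\,\partial_\theta$ to $G\,\partial_v$, which amounts to
replacing $G$ by $G+\frac12\epsilon(1+v^2)$. The resulting field is conjugate
to $\kappa_\epsilon\partial_\theta$ for some $\kappa_\epsilon>0$. Its flow is
slow near $\theta=\pi$, so its period $2\pi/\kappa_\epsilon$ diverges as
$\epsilon\to0^+$. Thus the zero of the weight, which obstructed the first
approach, now makes $\kappa_\epsilon$ small.

\section{Axiomatic framework}\label{sect:axiomatic}

We recall the setting of~\cite[Sect.~3]{FH}, written in terms of the angle
$\theta$.

\subsection{Preliminaries concerning $\tDiff$}

The group $\tDiff$ consists of the smooth diffeomorphisms $\rho$ of $\RR$
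with $\rho(\theta+2\pi)=\rho(\theta)+2\pi$, and contains the rotations
$R_t(\theta)=\theta+t$. A smooth real $2\pi$-periodic function $f$ is
identified with the vector field $f\,\partial_\theta$, whose flow is written
$\exp(sf)$. Each $\rho$ induces a map
$\mathring\rho(e^{i\theta})=e^{i\rho(\theta)}$ of the circle, and
$\log\mathring\rho'(e^{i\theta})$ is the periodic function
\begin{equation}
\ell_\rho(\theta)=\log\rho'(\theta)+i\bigl(\rho(\theta)-\theta\bigr)\,.
\end{equation}
The Bott cocycle, normalised as in~\cite{FH}, is
\begin{equation}
B(\rho,\sigma)=-\frac{1}{48\pi}\Re\per \ell_{\rho\sigma}\,\ell_\sigma'\,d\theta\,.
\label{eq:Bott}
\end{equation}
Since $\ell_\id=0$ and $\ell_{R_t\rho}=\ell_\rho+it$, and the derivative of a
periodic function integrates to zero,
\begin{equation}
B(\rho,\rho^{-1})=B(\rho,R_t)=B(R_t,\rho)=0\,.
\label{eq:Bzero}
\end{equation}

\subsection{Axioms}

Every CFT with a single component of stress-energy in the sense
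of~\cite[Sect.~3.3]{FH} has the following properties.
\begin{enumerate}
\item[\bf A.] There are unitaries $U(\rho)$ on a Hilbert space $\HH$, and a
constant $c>0$, with
\begin{equation}
U(\rho)U(\sigma)=e^{icB(\rho,\sigma)}U(\rho\sigma)
\qquad(\rho,\sigma\in\tDiff)\,.
\label{eq:mult}
\end{equation}
\item[\bf B.] There is a dense subspace $\DD\subset\HH$, invariant under
every $U(\rho)$, such that
\begin{equation}
\Theta[f]\psi=\frac1i\left.\frac{d}{ds}U(\exp(sf))\psi\right|_{s=0}
\end{equation}
exists for each $\psi\in\DD$ and is linear in the smooth real periodic
function $f$.
\item[\bf C.] The translation generator $P=\Theta[1+\cos\theta]$ is positive.
\end{enumerate}
We will use nothing else. All operator relations below are understood on
$\DD$, with inequalities referring to the expectation values
$\langle A\rangle_\psi=\langle\psi\mid A\psi\rangle/\|\psi\|^2$ for nonzero
$\psi\in\DD$.

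By Eqs.~\eqref{eq:Bzero} and~\eqref{eq:mult}, $U(\id)=\II$ and
$U(\rho)^{-1}=U(\rho^{-1})$, and conjugation by a rotation produces no phase.
Hence $U(R_\pi)PU(R_\pi)^{-1}=\Theta[1-\cos\theta]$, and we recover the
familiar fact that the conformal Hamiltonian $H=\Theta[1]$ is positive:
\begin{equation}
2H=P+U(R_\pi)PU(R_\pi)^{-1}\ge0\,.
\label{eq:Hpos}
\end{equation}

The density $T$ on the light-ray $v=\tan\frac12\theta$ is defined by
rewriting $G\,\partial_v$ as $g\,\partial_\theta$:
\begin{equation}
\int G(v)T(v)\,dv=\Theta[g]\,,\qquad
g(\theta)=(1+\cos\theta)\,G(\tan\tfrac12\theta)\quad(|\theta|<\pi)\,.
\label{eq:g}
\end{equation}
For $G\in\Sch(\RR)$, the function $g$ extends smoothly and periodically, with
$g(\pi)=0$. Our $\Theta[f]$ is the operator written $\Theta(izf)$
in~\cite{FH}, with $z=e^{i\theta}$, and Eq.~\eqref{eq:g} is the smeared form
of their definition $T(v)=(dz/dv)^2\Theta(z)$.

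A theory with two independent components has commuting projective
representations $U_L$ and $U_R$, with central charges $c_L$ and $c_R$, which
satisfy B and C on a common domain $\DD$. Each leaves the stress-energy
density of the other invariant. In this case~\cite{FH} postulates, for each
component, the Schwarzian transformation law in place of
Eq.~\eqref{eq:mult}. Using the chain rule
$(iz)^2\{\mathring\rho,z\}=\{\rho,\theta\}+\frac12(\rho'^2-1)$, where
$\{\rho,\theta\}=\rho'''/\rho'-\frac32(\rho''/\rho')^2$, the law reads
\begin{equation}
U(\rho)\Theta[f]U(\rho)^{-1}=\Theta[(\rho'f)\circ\rho^{-1}]
-\frac{c}{24\pi}\per\left(\{\rho,\theta\}+\frac{\rho'^2-1}{2}\right)f\,d\theta\,\II\,.
\label{eq:law}
\end{equation}
Taking $\rho=R_\pi$ again gives Eq.~\eqref{eq:Hpos}. The argument below works
from either of Eqs.~\eqref{eq:mult} and~\eqref{eq:law}.

\section{Quantum Energy Inequalities in CFT}\label{sect:QEIs}

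\subsection{Main result}

\begin{Thm}[Fewster and Hollands]\label{thm:main}
In a CFT with a single component $T$ of stress-energy, let $G\in\Sch(\RR)$ be
nonnegative and put
\begin{equation}
Q=\frac{c}{12\pi}\int\left(\frac{d}{dv}\sqrt{G(v)}\right)^2dv\,,
\end{equation}
where the integrand is taken to be zero wherever $G$ vanishes. Then $Q$ is
finite,
\begin{equation}
\int G(v)\langle T(v)\rangle_\psi\,dv\ge-Q
\label{eq:QEI}
\end{equation}
for all nonzero $\psi\in\DD$, and $-Q$ is the infimum of the left-hand side
over such $\psi$.

In a CFT with two independent components, the same holds for $T_L$ and $T_R$,
with arbitrary nonnegative weights $G_L,G_R\in\Sch(\RR)$ and central charges
$c_L,c_R$. Moreover, there is one sequence of unit vectors in $\DD$ along
which both averages converge to their infima.
\end{Thm}

{\noindent\em Proof:} Strictly positive weights on the circle are handled by
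the following identity, which is proved at the end of this subsection.

\begin{Lem}\label{lem:positive}
Let $f$ be smooth, $2\pi$-periodic and strictly positive, and define
\begin{equation}
\kappa=\left(\frac1{2\pi}\per\frac{d\theta}{f}\right)^{-1},\qquad
\rho(\theta)=\kappa\int_0^\theta\frac{d\phi}{f(\phi)}\,.
\end{equation}
Then $\rho\in\tDiff$ and
\begin{equation}
\Theta[f]+\frac{c}{48\pi}\per\left(\frac{f'^2}{f}-f+\kappa\right)d\theta\,\II
=\kappa\,U(\rho)^{-1}HU(\rho)\,.
\label{eq:positive}
\end{equation}
\end{Lem}

Let $g\ge0$ be given by Eq.~\eqref{eq:g}, and apply the lemma to
$f=g+\epsilon$ with $\epsilon>0$. Write $\kappa_\epsilon$ and $U_\epsilon$
for the resulting $\kappa$ and $U(\rho)$. As
$\Theta[g+\epsilon]=\Theta[g]+\epsilon H$, we obtain
\begin{equation}
\Theta[g]+Q_\epsilon\II=\kappa_\epsilon\,U_\epsilon^{-1}HU_\epsilon-\epsilon H\,,
\label{eq:key}
\end{equation}
where
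\begin{equation}
Q_\epsilon=\frac{c}{48\pi}\per
\left(\frac{g'^2}{g+\epsilon}-g-\epsilon+\kappa_\epsilon\right)d\theta\,.
\end{equation}

We claim that $\kappa_\epsilon\to0$ and $Q_\epsilon\to Q<\infty$ as
$\epsilon\to0^+$. Since $g(\theta)\le\|g'\|_\infty|\theta-\pi|$, the integral
of $1/(g+\epsilon)$ diverges in this limit, which proves the first assertion.
Next, Taylor's theorem gives
$0\le g(\theta+t)\le g(\theta)+tg'(\theta)+\frac12t^2\|g''\|_\infty$ for all
real $t$, whence Glaeser's inequality $g'^2\le2\|g''\|_\infty\,g$
(cf.~\cite{Glaeser}). By bounded convergence,
\begin{equation}
Q_\epsilon\longrightarrow\frac{c}{48\pi}\per\left(\frac{g'^2}{g}-g\right)d\theta<\infty\,,
\label{eq:Qcircle}
\end{equation}
with quotients read as zero at zeros of the denominator. To identify this
limit, note that $dv/d\theta=\frac12(1+v^2)$ and
$G(v)=\frac12(1+v^2)g(\theta)$. Therefore $G'(v)=g'(\theta)+vg(\theta)$, and
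\begin{equation}
\frac{G'(v)^2}{G(v)}\,\frac{dv}{d\theta}=\frac{(g'+vg)^2}{g}
=\frac{g'^2}{g}-g+\frac{d}{d\theta}(2vg)\,.
\end{equation}
This also holds at zeros of $g$, where $g'=0$ and every term vanishes. As
$2vg=2G(v)\sin\theta$ tends to zero at $\theta=\pm\pi$, integration shows
that the limit in Eq.~\eqref{eq:Qcircle} is
$\frac{c}{48\pi}\int G'^2/G\,dv=Q$. The claim is proved.

Now fix a unit vector $\psi\in\DD$ and set
$\psi_\epsilon=U_\epsilon^{-1}\psi\in\DD$. The right-hand side of
Eq.~\eqref{eq:key} is a difference of positive operators. Discarding each in
turn,
\begin{align}
\langle\Theta[g]\rangle_{\psi}&\ge-Q_\epsilon-\epsilon\langle H\rangle_\psi\,,
\label{eq:lower}\\
\langle\Theta[g]\rangle_{\psi_\epsilon}&\le-Q_\epsilon+\kappa_\epsilon\langle H\rangle_\psi\,.
\label{eq:upper}
\end{align}
Both right-hand sides tend to $-Q$. Thus Eq.~\eqref{eq:lower} proves the
QEI~\eqref{eq:QEI} for every state. Applying the QEI to $\psi_\epsilon$ and
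comparing with Eq.~\eqref{eq:upper}, we find
$\langle\Theta[g]\rangle_{\psi_\epsilon}\to-Q$, so the bound is sharp.

With two components, the above applies to each separately and supplies
unitaries $U_{L,\epsilon}$ and $U_{R,\epsilon}$. These commute, and each
leaves the other component invariant. In the state
$U_{L,\epsilon}^{-1}U_{R,\epsilon}^{-1}\psi$, therefore, $T_L$ has the same
expectation value as in $U_{L,\epsilon}^{-1}\psi$, and $T_R$ the same as in
$U_{R,\epsilon}^{-1}\psi$. Taking $\epsilon=1/n$ gives the required sequence.
$\square$

\medskip
{\noindent\em Proof of Lemma~\ref{lem:positive}:} We have
$\rho'=\kappa/f>0$, and the choice of $\kappa$ ensures that
$\rho(\theta+2\pi)=\rho(\theta)+2\pi$. Let $\sigma_s=\exp(sf)$. Because
$\rho'f=\kappa$, we have $\rho\sigma_s=R_{\kappa s}\rho$, so
Eqs.~\eqref{eq:Bzero} and~\eqref{eq:mult} give
\begin{equation}
U(\rho)U(\sigma_s)=e^{ic\beta(s)}U(R_{\kappa s})U(\rho)\,,\qquad
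\beta(s)=B(\rho,\sigma_s)\,.
\end{equation}
Here $\beta$ is smooth and $\beta(0)=0$. Differentiating at $s=0$ on vectors
of $\DD$,
\begin{equation}
\Theta[f]-c\beta'(0)\II=\kappa\,U(\rho)^{-1}HU(\rho)\,.
\end{equation}
To compute $\beta'(0)$, insert $\ell_{\rho\sigma_s}=\ell_\rho+i\kappa s$ in
Eq.~\eqref{eq:Bott} and integrate by parts, obtaining
$\beta(s)=\frac1{48\pi}\Re\per\ell_\rho'\,\ell_{\sigma_s}\,d\theta$. Since
\begin{equation}
\ell_\rho'=-\frac{f'}{f}+i\left(\frac\kappa f-1\right)\qquad\text{and}\qquad
\left.\frac{\partial\ell_{\sigma_s}}{\partial s}\right|_{s=0}=f'+if\,,
\end{equation}
it follows that $\beta'(0)=-\frac1{48\pi}\per(f'^2/f-f+\kappa)\,d\theta$,
which proves Eq.~\eqref{eq:positive}.

If Eq.~\eqref{eq:law} is postulated instead of Eq.~\eqref{eq:mult}, the lemma
follows by substitution. The first term on its right-hand side is $\kappa H$,
while $f\{\rho,\theta\}=f'^2/(2f)-f''$ and $\per\rho'^2f\,d\theta=2\pi\kappa$.
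$\square$

\subsection{Applications}

\subsubsection{Representations without a vacuum}

The vector $\psi$ in Eq.~\eqref{eq:upper} was arbitrary, so the infimum is
approached within the $\tDiff$-orbit of every state in $\DD$. In particular,
the bound is sharp whether or not the theory has a vacuum vector. This
recovers the independence of the lowest weight noted in~\cite{CTW}.

\subsubsection{Other weights}

The argument leading to Eqs.~\eqref{eq:Qcircle}, \eqref{eq:lower}
and~\eqref{eq:upper} requires only that $g$ be smooth, periodic and
nonnegative, with at least one zero. For every such weight on the circle,
\begin{equation}
\inf_{0\neq\psi\in\DD}\langle\Theta[g]\rangle_\psi
=-\frac{c}{48\pi}\per\left(\frac{g'^2}{g}-g\right)d\theta\,.
\end{equation}
The return to the light-ray requires only that $G$ be bounded. Hence
Theorem~\ref{thm:main} holds, with the same proof, for every bounded
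nonnegative $G$ for which $g$ is smooth on the circle. Examples outside the
Schwartz class are $G=1$, with infimum $0$, and the Lorentzian
$G(v)=\tau/(\pi(v^2+\tau^2))$, $\tau>0$, with infimum $-c/(96\pi\tau^2)$.

\end{document}
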